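\documentclass[a4paper,11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newcounter{hypE}
\newenvironment{hypE}{\refstepcounter{hypE}\begin{itemize}
  \item[{\bf E\arabic{hypE}}]}{\end{itemize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Well-Tempered Metadynamics: Convergence and Resolution}
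\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Well-tempered metadynamics computes a free energy by running a Markov dynamics in a potential to which Gaussian hills are added along the trajectory. Since its introduction in 2008, the sum of the hills has been expected to converge, up to an additive constant, to a known multiple of the free energy. The available arguments either presuppose that the dynamics equilibrates faster than the hills pile up, or concern modified algorithms.

We prove almost sure convergence for periodic collective variables, when the dynamics is an overdamped Langevin diffusion or a local Metropolis chain on a torus. The height and width of the hills, the deposition stride and the bias factor are arbitrary. There is no truncation and no adiabatic hypothesis. We also find the rate: after $n$ hills of width $\sigma$, the error is that of cutting the Fourier series of the free energy at frequency $\sigma^{-1}\sqrt{2\log\log n}$. Reweighted averages nevertheless obey a central limit theorem at rate $\sqrt n$, with the variance of the ideally biased chain.

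\bigskip

Keywords: metadynamics, adaptive Markov chain Monte Carlo, free energy, stability, stochastic approximation, central limit theorem.

\section{Introduction}

A distribution $\pi$ arising in molecular simulation is usually multimodal, and a dynamics with local moves leaves its modes very rarely. One often knows a low-dimensional function $\xi$, called a \emph{collective variable}, which separates the modes. If the law of $\xi$ under $\pi$ has density $e^{-F}$, then $F$ is called the \emph{free energy}. Adding a negative multiple of $F\circ\xi$ to the potential lowers the barriers between the modes. But $F$ is unknown, and is often the very object of the computation.

\emph{Adaptive biasing} methods learn $F$ during the run. In the \emph{metadynamics} of Laio and Parrinello \cite{LP}, a Gaussian hill is added at regular times to a bias potential $V$, at the current value of $\xi$. In the \emph{well-tempered} version of Barducci, Bussi and Parrinello \cite{BBP}, the height of a new hill decreases exponentially with the bias already present at its location. This version has become a standard tool of computational chemistry \cite{BL}. Its use rests on the prediction of \cite{BBP} that, up to an additive constant,
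\begin{equation}\label{eq:prediction}
V_n\longrightarrow -(1-1/\gamma)\,F ,
\end{equation}
where $V_n$ is the sum of the first $n$ hills and $\gamma>1$ is a design parameter.

Several works address this prediction. Dama, Parrinello and Voth \cite{DPV} derive a limiting differential equation for the bias and show that a relative entropy decreases along it. The passage from the algorithm to this equation requires the biased dynamics to keep equilibrating as the bias grows. Fort, Jourdain, Leli\`evre and Stoltz \cite{FJLS} give a complete proof for a version in which the hills are replaced by the indicators of finitely many strata, and the proposal density of the Metropolis step is bounded away from zero. Bena\"im and Br\'ehier \cite{BB} treat a related method for diffusions, whose bias is bounded by construction and converges to a smoothed free energy. Jourdain, Leli\`evre and Zitt \cite{JLZ} study hills of constant height. They prove consistency in an adiabatic setting, where $\xi$ has an autonomous dynamics, and show that consistency can fail otherwise. To our knowledge, (\ref{eq:prediction}) has remained unproved for the algorithm with Gaussian hills.

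There are two obstacles. First, the hills may themselves build barriers. The obvious bound on their height is a multiple of $\log n$, which allows the mixing time to be a large power of $n$. The general theory of adaptive Markov chain Monte Carlo \cite{RR,SV,FMP} does not apply under such a bound. Second, the bias lives in an infinite-dimensional space, and reaching the limit in (\ref{eq:prediction}) amounts to a Gaussian deconvolution, which is ill-posed.

An obstacle similar to the first is met by Schreck, Fort and Moulines \cite{SFM} for the adaptive equi-energy sampler. Their transition kernel depends on an empirical measure, and is under control only when this measure gives enough mass to each energy ring. They make the ergodicity constants explicit in the smallest mass, prove that the empirical measure eventually stays in a good set, and localize on this event. Like them, we prove that an empirical measure, here that of the hills, eventually stays in a good set. In \cite{SFM} the measure comes from an auxiliary process whose convergence is already known. In metadynamics it is produced by the chain that it drives, so this step needs a new argument, which must not use mixing. We show that the dynamics deposits a negligible mass at points where the bias is strongly concave, and that this forces the hills to equidistribute. The quadratic form that links these two facts is the one in the Gaussian invariant measure of self-repelling diffusions \cite{TTV,BG,JLZ}.

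For the second obstacle we view the averaged algorithm as a gradient descent in the reproducing kernel Hilbert space of the hill. The objective is essentially the relative entropy of \cite{DPV}. It need not have a minimizer in that space, so we compare with Fourier truncations of $F$, as in the analysis of early stopping \cite{YRC}. This proves (\ref{eq:prediction}) and gives upper and lower bounds on the error.

Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:conv} states the convergence theorem under conditions on the transition kernels, and Section~\ref{sec:appli} applies it to the Metropolis and Langevin dynamics. All proofs are in the Appendix.

\section{Presentation of the algorithm}\label{sec:algo}

\subsection{Notations}

Let $\Tor^m=(\Rset/2\pi\mathbb{Z})^m$, with Lebesgue measure normalized to have mass one. For a real function $f$ on $\Tor^m$, set
\[
\hat f(k)=\int f(s)e^{-\mathrm{i}k\cdot s}\,\rmd s\quad(k\in\mathbb{Z}^m),\qquad \bar f=f-\hat f(0).
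\]
We use the norms $\|f\|_p$ and $\|f\|_{C^q}$, and write $\osc f=\sup f-\inf f$. We say that $f$ has \emph{Sobolev regularity} $r$ if $\sum_k|k|^{2r}|\hat f(k)|^2<\infty$. For a signed measure, $\|\mu\|_\TV=\sup_{|f|\le1}|\mu(f)|$. The letters $c,C$ denote positive constants which may change from line to line.

The hill of width $\sigma>0$ is the periodized Gaussian with integral one:
\[
G(s)=\sum_k g_k e^{\mathrm{i}k\cdot s},\qquad g_k=e^{-\sigma^2|k|^2/2}.
\]
It is smooth and positive, with maximum $G(0)=\sum_kg_k$. Let $\Hil$ be the Hilbert space of real functions with
$\|f\|_\Hil^2=\sum_k|\hat f(k)|^2/g_k<\infty$, and let $\Hil_0$ be its subspace of functions with mean zero. For $f\in\Hil$ and a probability measure $\theta$ on $\Tor^m$,
\begin{equation}\label{eq:rkhs}
\langle f,G*\theta\rangle_\Hil=\theta(f),\qquad \|G*\theta\|_\Hil^2\le G(0),\qquad \|f\|_{C^q}\le C_q\|f\|_\Hil .
\end{equation}

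\subsection{Well-tempered metadynamics}

Let $\pi$ be a probability measure on a measurable space $\X$ and let $\xi:\X\to\Tor^m$ be measurable. The temperature is set to one. For a bias $V:\Tor^m\to\Rset$, define
\[
\pi_V(\rmd x)\propto e^{-V(\xi(x))}\pi(\rmd x).
\]
The transition kernel $P_V$, jointly measurable in $V$ and $x$, describes the biased dynamics between two depositions.

Fix an initial height $w>0$ and a bias factor $\gamma>1$, and put
\[
\kappa=\frac1{\gamma-1},\qquad a=1+\kappa=\frac{\gamma}{\gamma-1}.
\]
Start from $V_0=0$ and an arbitrary $X_0$. Given the past $\Fil_n=\sigma(X_0,\dots,X_n)$, the algorithm performs two steps.
\begin{itemize}
\item (move) Draw $X_{n+1}\sim P_{V_n}(X_n,\cdot)$ and set $S_{n+1}=\xi(X_{n+1})$.
\item (deposit) Set $h_{n+1}=w\,e^{-\kappa V_n(S_{n+1})}$ and $V_{n+1}=V_n+h_{n+1}G(\cdot-S_{n+1})$.
\end{itemize}
The total mass and the empirical distribution of the hills are
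\[
\tau_n=\sum_{i=1}^nh_i,\qquad \theta_n=\frac1{\tau_n}\sum_{i=1}^nh_i\,\delta_{S_i},
\]
so that
\begin{equation}\label{eq:Vtheta}
V_n=\tau_n\,G*\theta_n,\qquad \bar V_n=\tau_n\,(G*\theta_n-1).
\end{equation}
Since $0\le V_n\le G(0)\tau_n$, we have $we^{-\kappa G(0)\tau_n}\le h_{n+1}\le w$. Hence $\tau_n\to\infty$ along every trajectory.

By (\ref{eq:Vtheta}), the centered bias can converge only if every Gaussian window receives the same share of the hills. We therefore introduce, for $\delta>0$, the set of probability measures
\[
\Theta_\delta=\{\theta:\ \|G*\theta-1\|_\Hil\le\delta\}.
\]

\subsection{A toy example}\label{sec:toy}

Some compatibility between the hills and the range of $\xi$ is necessary. Suppose that $\xi$ takes its values in $[0,1]$ and that $G$ is an ordinary Gaussian density on $\Rset$. For a probability measure $\theta$ on $[0,1]$, the function $G*\theta$ is analytic, positive, and vanishes at infinity, so it is not constant on $[0,1]$. By weak compactness, its oscillation on $[0,1]$ is at least some $c>0$ which does not depend on $\theta$. Thus $\osc_{[0,1]}V_n\ge c\tau_n\to\infty$, whatever the dynamics, and (\ref{eq:prediction}) fails for every bounded $F$. This is the boundary artifact known to practitioners \cite{MdP}. It does not occur for periodic variables, such as dihedral angles, which are the subject of this paper.

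\section{Convergence of well-tempered metadynamics}\label{sec:conv}

\subsection{Assumptions}

\begin{hypE}\label{E1}
The law of $\xi$ under $\pi$ has a density $e^{-F}$, with $F$ bounded.
\end{hypE}
The predicted limit of $\bar V_n$ is $V_\star=-\bar F/a=-(1-1/\gamma)\bar F$. Under $\pi_{V_\star}$, the density of $\xi$ is proportional to $e^{-F/\gamma}$.

The next condition concerns the dynamics with a frozen bias. It lets the mixing time grow exponentially with the size of the bias, as it does for local moves.

\begin{hypE}\label{E2}
There exist integers $j\ge0$ and $\ell\ge1$, a constant $C_0$ and a probability measure $\mu$ on $\X$ such that, with $|V|=\|\bar V\|_{C^j}$, for all $V,V'\in C^j(\Tor^m)$ and $x\in\X$:
\begin{enumerate}[(a)]
\item $P_V=P_{\bar V}$ and $\pi_VP_V=\pi_V$;
\item $P_V^\ell(x,\cdot)\ge e^{-C_0(1+|V|)}\mu$;
\item $\|P_V(x,\cdot)-P_{V'}(x,\cdot)\|_\TV\le C_0|V-V'|$.
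\end{enumerate}
\end{hypE}

The last condition says that the dynamics tends to slide down from a point where the bias is strongly concave. Put $W_V=e^{-\kappa V\circ\xi}$.

\begin{hypE}\label{E3}
For all $\epsilon,M>0$ there exists $\tau_0$ with the following property. If $V=\tau\,G*\theta$ for a probability measure $\theta$ and some $\tau\ge\tau_0$, then
\[
\Delta V(\xi(x))\le-\epsilon\tau\quad\Longrightarrow\quad P_VW_V(x)\ge M\,W_V(x).
\]
\end{hypE}

None of these conditions involves the trajectory of the algorithm. They are verified in Section~\ref{sec:appli}.

\subsection{Convergence results}

We first record how the ergodicity constants depend on the bias. Let $L_V=2\ell e^{C_0(1+|V|)}$. For a bounded measurable function $f$ on $\X$ with values in a separable Hilbert space, set
\[
\Lambda_Vf=\sum_{i\ge0}\big(P_V^if-\pi_V(f)\big).
\]

\begin{proposition}\label{prop:poisson}
Assume E\ref{E2}. Then $(I-P_V)\Lambda_Vf=f-\pi_V(f)$, and
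\[
\|\Lambda_Vf\|_\infty\le L_V\|f\|_\infty,\qquad
\|\Lambda_Vf-\Lambda_{V'}f\|_\infty\le C\,L_VL_{V'}|V-V'|\,\|f\|_\infty .
\]
\end{proposition}

The proof is in Appendix~\ref{app:kernels}. To state the main result, define
\[
K_n=\frac{\sqrt{2\log\log n}}{\sigma},\qquad
T(K)=\Big(\sum_{|k|>K}|\hat V_\star(k)|^2\Big)^{1/2}.
\]
For a bounded measurable $f:\X\to\Rset$, define the reweighted average (see \cite{TP} for estimators of this kind)
\[
I_n(f)=\frac{\sum_{i=0}^{n-1}e^{\bar V_i(S_{i+1})}f(X_{i+1})}{\sum_{i=0}^{n-1}e^{\bar V_i(S_{i+1})}} .
\]

\begin{theorem}\label{theo:main}
Assume E\ref{E1}, E\ref{E2} and E\ref{E3}.
\begin{enumerate}[(a)]
\item\label{it:flat} For every $\delta>0$,
\[
\PP\Big(\bigcup_{q\ge1}\bigcap_{n\ge q}\{\theta_n\in\Theta_\delta\}\Big)=1 .
\]
Moreover, $\tau_n/\log n\to\gamma-1$ almost surely.
\item\label{it:L1} Almost surely, $\|\bar V_n-V_\star\|_1\to0$.
\item\label{it:rate} Suppose that $F$ has Sobolev regularity $r>m/2$. Almost surely, for every integer $0\le q<r-m/2$,
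\begin{equation}\label{eq:Cq}
\|\bar V_n-V_\star\|_{C^q}=O\big(K_n^{\,q+m/2-r}\big).
\end{equation}
In particular, the convergence is uniform. Moreover, for each $\lambda\in(0,1)$, with $\varepsilon_n=(\log n)^{-(1-\lambda^2)/2}$, there is almost surely a finite $C$ such that for all large $n$,
\begin{equation}\label{eq:sandwich}
T(K_n/\lambda)-\varepsilon_n\ \le\ \|\bar V_n-V_\star\|_2\ \le\ C\,\{T(\lambda K_n)+\varepsilon_n\}.
\end{equation}
\item\label{it:clt} Suppose that $F$ has Sobolev regularity $r>j+m/2$. Then the law of $X_n$ converges to $\pi_{V_\star}$ in total variation. For every bounded measurable $f$, almost surely,
\[
\frac1n\sum_{i=1}^nf(X_i)\to\pi_{V_\star}(f),\qquad I_n(f)\to\pi(f).
\]
Finally, $\sqrt n\,(I_n(f)-\pi(f))$ converges in law to a centered Gaussian with variance
\begin{equation}\label{eq:variance}
\frac{\pi_{V_\star}\big(P_{V_\star}(u^2)-(P_{V_\star}u)^2\big)}{\pi_{V_\star}(e^{V_\star\circ\xi})^2},
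\qquad u=\Lambda_{V_\star}\big[e^{V_\star\circ\xi}(f-\pi(f))\big].
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Part (\ref{it:flat}) is the counterpart of \cite[Theorem~3.3(a)]{SFM}. It gives $|V_n|=o(\log n)$, so that $L_{V_n}=n^{o(1)}$ while the hills have height $n^{-1+o(1)}$. The separation of time scales needed in \cite{DPV} is thus a consequence of the algorithm.

The variance (\ref{eq:variance}) is the one obtained by running $P_{V_\star}$ from the start and reweighting with $e^{V_\star\circ\xi}$. The slow convergence of the bias therefore has no first-order effect on reweighted averages.

\subsection{Comments on Assumption E\ref{E3}}

Condition E\ref{E3} is a drift inequality in the reverse direction. The height of a hill deposited at $x$ is $wW_V(x)$. So E\ref{E3} says that a hill deposited at a strongly concave point is followed, on average, by a much higher one. Such hills can only carry a vanishing fraction of the total mass.

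This suffices because the hill is positive definite. For every probability measure $\theta$,
\[
\int\Delta(G*\theta)\,\rmd\theta=-\sum_k|k|^2g_k|\hat\theta(k)|^2 ,
\]
which is negative unless $\theta$ is uniform. A non-uniform distribution of hills must therefore put mass where its own potential has a negative Laplacian. Appendix~\ref{app:flat} uses a pathwise form of this identity. The argument involves a single transition of the dynamics and makes no use of E\ref{E2}.

\section{Application to Metropolis and Langevin dynamics}\label{sec:appli}

Let $\X=\Tor^d$ and $\pi(\rmd x)\propto e^{-U(x)}\rmd x$. Let $\xi:\Tor^d\to\Tor^m$ be a smooth map whose differential has rank $m$ everywhere. We consider two dynamics in the potential $\Phi=U+V\circ\xi$.
\begin{itemize}
\item (Metropolis) $U$ is bounded and measurable. The kernel $P_V$ consists of $p\ge1$ Metropolis steps with target $\pi_V$. The proposal density is symmetric, and is at least $q_0>0$ on $\{(x,y):\dist(x,y)\le r_0\}$ for some $r_0>0$.
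\item (Langevin) $U$ is smooth. The kernel $P_V$ is the transition kernel at time $t_0>0$ of
\[
\rmd Y_t=-\nabla\Phi(Y_t)\,\rmd t+\sqrt2\,\rmd B_t .
\]
\end{itemize}

\begin{proposition}\label{prop:examples}
Both dynamics satisfy E\ref{E1}, E\ref{E2} and E\ref{E3}, with $j=0$ for the first and $j=2$ for the second. If $U$ is smooth, then so is $F$.
\end{proposition}

The proof is in Appendix~\ref{app:examples}. With Theorem~\ref{theo:main}, it establishes (\ref{eq:prediction}).

\begin{corollary}
Let $U$ be smooth. For both dynamics, for all $w,\sigma>0$ and $\gamma>1$, every stride $p$ or $t_0$ and every initial point, $\bar V_n\to-(1-1/\gamma)\bar F$ almost surely, uniformly and with all derivatives. The conclusions of Theorem~\ref{theo:main}(\ref{it:clt}) hold.
\end{corollary}

Two examples with $d=m=1$ and $\xi(x)=x$ show what (\ref{eq:sandwich}) gives. For the Metropolis dynamics and $U(x)=x^2$ on $[-\pi,\pi]$, we have $|\hat F(k)|=2/k^2$ for $k\ne0$. Then $T(K)$ is of order $K^{-3/2}$, and $\|\bar V_n-V_\star\|_2$ is almost surely of exact order $(\log\log n)^{-3/4}$.

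For either dynamics and the analytic potential $U(x)=1/(\cosh\rho-\cos x)$, with $\rho>0$, we have $\hat F(k)=e^{-\rho|k|}/\sinh\rho$ for $k\neq0$. Letting $\lambda\uparrow1$ in (\ref{eq:sandwich}) gives, almost surely,
\[
\|\bar V_n-V_\star\|_2=\exp\Big(-(1+o(1))\,\frac{\rho}{\sigma}\sqrt{2\log\log n}\Big).
\]
Even in this case, the error decreases more slowly than every power of $1/\log n$.

\section{Conclusion}

For periodic collective variables, well-tempered metadynamics converges to the predicted limit without any stabilization. The limit does not depend on the width of the hills. The width does set the resolution, which improves only like $\sqrt{\log\log n}$, so that details much finer than $\sigma$ should be recovered by reweighting rather than read off the bias. Our results do not cover the kinetic Langevin dynamics, for which E\ref{E2} and E\ref{E3} would have to take the momentum into account, nor collective variables with unbounded range.

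\appendix

\section{Results on the transition kernels $P_V$}\label{app:kernels}

The estimates of this appendix follow the Poisson equation method for adaptive chains, as in \cite{SV,FMP,SFM}.

\subsection{Proof of Proposition~\ref{prop:poisson}}

By E\ref{E2}(a,b) and Doeblin's argument,
\begin{equation}\label{eq:doeblin}
\|P_V^i(x,\cdot)-\pi_V\|_\TV\le2\big(1-e^{-C_0(1+|V|)}\big)^{\lfloor i/\ell\rfloor}.
\end{equation}
Summing over $i$ gives the first bound and the Poisson equation. It also gives $\pi_V(\Lambda_Vf)=0$ and $\Lambda_V(I-P_V)f=f-\pi_V(f)$.

Let $u=\Lambda_Vf$ and $u'=\Lambda_{V'}f$. The function $(I-P_V)(u-u')$ differs from $(P_V-P_{V'})u'$ by a constant, and $\Lambda_V$ vanishes on constants. Hence
\[
u-u'=\Lambda_V(P_V-P_{V'})u'+(\pi_{V'}-\pi_V)(u').
\]
We have $\rmd\pi_{V'}/\rmd\pi_V\ge e^{-2|V-V'|}$, so $\|\pi_{V'}-\pi_V\|_\TV\le4|V-V'|$. Together with E\ref{E2}(c), this gives the second bound. \qed

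\subsection{A martingale decomposition}

Write $P_i,\pi_i,\Lambda_i,L_i$ for the objects associated with $V_i$.

\begin{lemma}\label{lem:decomp}
Assume E\ref{E2}. For $i\ge0$, let $f_i$ be an $\Fil_i$-measurable bounded random function on $\X$, with values in a separable Hilbert space, and let $u_i=\Lambda_if_i$. Then
\[
f_i(X_{i+1})-\pi_i(f_i)=M_{i+1}+(D_i-D_{i+1})+\rho_{i+1},
\]
where $M_{i+1}=u_i(X_{i+1})-P_iu_i(X_i)$ is centered given $\Fil_i$, and
\begin{gather*}
\|M_{i+1}\|\le2L_i\|f_i\|_\infty,\qquad \|D_i\|\le L_i\|f_i\|_\infty,\\
\|\rho_{i+1}\|\le C L_iL_{i+1}\big(h_{i+1}\|f_i\|_\infty+\|f_{i+1}-f_i\|_\infty\big).
\end{gather*}
\end{lemma}

\begin{proof}
The left-hand side equals $u_i(X_{i+1})-P_iu_i(X_{i+1})$. Take $D_i=P_iu_i(X_i)$ and $\rho_{i+1}=(P_{i+1}u_{i+1}-P_iu_i)(X_{i+1})$. Then write
\[
P_{i+1}u_{i+1}-P_iu_i=P_{i+1}\Lambda_{i+1}(f_{i+1}-f_i)+P_{i+1}(\Lambda_{i+1}-\Lambda_i)f_i+(P_{i+1}-P_i)u_i .
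\]
The bounds follow from Proposition~\ref{prop:poisson}, E\ref{E2}(c) and $|V_{i+1}-V_i|\le Ch_{i+1}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{app:main}

\subsection{Proof of (\ref{it:flat})}\label{app:flat}

Fix $\epsilon>0$. The mass deposited at strongly concave points is
\[
B_n=\sum_{i=1}^nh_i\,\un\{\Delta V_i(S_i)\le-\epsilon\tau_i\}.
\]

\begin{lemma}\label{lem:concave}
Assume E\ref{E3}. Then $B_n/\tau_n\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $A_n=\sum_{i=1}^n\PE[h_i\,|\,\Fil_{i-1}]$. Since $0\le h_i\le w$, the martingale $\tau_n-A_n$ has predictable variation at most $wA_n$. Almost surely, it converges on $\{A_\infty<\infty\}$ and is $o(A_n)$ on $\{A_\infty=\infty\}$. As $\tau_n\to\infty$, it follows that $A_n/\tau_n\to1$ almost surely.

Since $0\le V_i-V_{i-1}\le wG(0)$, we have $h_i\le C_1wW_{V_i}(X_i)$ with $C_1=e^{\kappa wG(0)}$. Also $\PE[h_{i+1}\,|\,\Fil_i]=wP_iW_{V_i}(X_i)$. Fix $M>0$. By E\ref{E3} and (\ref{eq:Vtheta}), as soon as $\tau_i\ge\tau_0$,
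\[
h_i\,\un\{\Delta V_i(S_i)\le-\epsilon\tau_i\}\le\frac{C_1}{M}\,\PE[h_{i+1}\,|\,\Fil_i].
\]
Summing gives $\limsup_nB_n/\tau_n\le C_1/M$, and $M$ is arbitrary.
\end{proof}

Define $\mathcal{E}(V)=\sum_k|k|^2|\hat V(k)|^2/g_k$, so that $\|\bar V\|_\Hil^2\le\mathcal{E}(V)$. We have $\hat V_{i-1}(k)=\hat V_i(k)-h_ig_ke^{-\mathrm{i}k\cdot S_i}$. Expanding the square gives
\[
\mathcal{E}(V_{i-1})=\mathcal{E}(V_i)+2h_i\,\Delta V_i(S_i)+h_i^2\sum_k|k|^2g_k .
\]
Thus $\mathcal{E}(V_i)-\mathcal{E}(V_{i-1})\le-2h_i\Delta V_i(S_i)$. By (\ref{eq:Vtheta}), $|\Delta V_i|\le\|\Delta G\|_\infty\tau_i$. Summing over $i\le n$, we get
\[
\|G*\theta_n-1\|_\Hil^2\le\frac{\mathcal{E}(V_n)}{\tau_n^2}\le2\epsilon+2\|\Delta G\|_\infty\frac{B_n}{\tau_n}.
\]
By Lemma~\ref{lem:concave}, and since $\epsilon$ is arbitrary, the left-hand side tends to zero almost surely. This is the first claim.

By (\ref{eq:rkhs}), it follows that $\|\bar V_n\|_{C^q}=o(\tau_n)$ for every $q$. Hence, for each $\delta\in(0,1)$ and all large $n$,
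\[
we^{-\kappa(1+\delta)\tau_n}\le h_{n+1}\le we^{-\kappa(1-\delta)\tau_n}.
\]
The increments of $e^{\kappa(1+\delta)\tau_n}$ are then at least $\kappa w$, and those of $e^{\kappa(1-\delta)\tau_n}$ are at most $\kappa we^{\kappa w}$. Therefore $\kappa\tau_n/\log n\to1$, which is the second claim. \qed

\medskip

For later use, we note that almost surely
\begin{equation}\label{eq:scales}
L_n=n^{o(1)},\qquad e^{-\kappa V_n(s)}=n^{-1+o(1)}\ \text{ uniformly in }s,\qquad h_n=n^{-1+o(1)} .
\end{equation}

\subsection{Comparison with a gradient descent}

Let $\nu_V$ be the probability measure on $\Tor^m$ with density proportional to $e^{-F-aV}$, and let $\eta_i=w\,\pi_i(W_{V_i})$. By (\ref{eq:scales}), $\eta_i=i^{-1+o(1)}$ almost surely.

\begin{lemma}\label{lem:average}
Almost surely, the series
\[
R_n=\sum_{i\ge n}\big(V_{i+1}-V_i-\eta_i\,G*\nu_{V_i}\big)
\]
converges in $\Hil$, and $\|R_n\|_\Hil=O(n^{-1/3})$.
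\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decomp} to the $\Hil$-valued functions $f_i(x)=wW_{V_i}(x)\,G(\cdot-\xi(x))$. Then $f_i(X_{i+1})=V_{i+1}-V_i$. Under $\pi_i$, the density of $\xi$ is proportional to $e^{-F-V_i}$, so $\pi_i(f_i)=\eta_i\,G*\nu_{V_i}$. By (\ref{eq:scales}), almost surely,
\[
\|f_i\|_\infty=i^{-1+o(1)},\qquad\|f_{i+1}-f_i\|_\infty\le Ch_{i+1}\|f_i\|_\infty=i^{-2+o(1)} .
\]
So $\|D_n\|+\sum_{i\ge n}\|\rho_{i+1}\|\le n^{-1+o(1)}$.

For the martingale part we localize. The event $\Omega_i=\{2L_i\|f_i\|_\infty\le i^{-9/10}\}$ belongs to $\Fil_i$, and almost surely it occurs for all large $i$. The martingale $\sum_{i\ge1}i^{1/3}\un_{\Omega_i}M_{i+1}$ is bounded in $L^2$, because $2/3-9/5<-1$. Thus $\sum_ii^{1/3}M_{i+1}$ converges almost surely. Summation by parts gives $\|\sum_{i\ge n}M_{i+1}\|=O(n^{-1/3})$.
\end{proof}

For $v\in\Hil_0$, define
\[
\Psi(v)=\frac1a\log\int e^{-a(v-V_\star)}\,\rmd s .
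\]
By Jensen's inequality, $\Psi\ge0$. The density of $\nu_v$ is proportional to $e^{-a(v-V_\star)}$. The first and second derivatives of $\Psi$ at $v$ in a direction $e\in\Hil_0$ are therefore $-\nu_v(e)$ and $a\,\mathrm{Var}_{\nu_v}(e)$. By (\ref{eq:rkhs}),
\[
\nabla\Psi(v)=1-G*\nu_v,\qquad\|\nabla\Psi\|_\Hil\le\sqrt{G(0)},\qquad 0\le\nabla^2\Psi\le b\,I
\]
for some constant $b$.

\begin{lemma}\label{lem:oracle}
Almost surely, there is a finite $C$ such that, for all large $n$ and all $v\in\Hil_0$,
\[
\Psi(\bar V_n)\le\Psi(v)+C\,\frac{\|v\|_\Hil^2+(\log\log n)^2}{\log n}.
\]
\end{lemma}

\begin{proof}
We recall two standard facts about the map $y\mapsto y^+=y-\eta\nabla\Psi(y)$ for $0<\eta\le1/b$. It is $1$-Lipschitz, by the bounds on the Hessian. Moreover, by smoothness and convexity,
\begin{equation}\label{eq:descent}
\Psi(y^+)\le\Psi(y)-\frac\eta2\|\nabla\Psi(y)\|_\Hil^2\le\Psi(v)+\frac{\|y-v\|_\Hil^2-\|y^+-v\|_\Hil^2}{2\eta}.
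\end{equation}

Fix a trajectory for which (\ref{it:flat}) and Lemma~\ref{lem:average} hold. We have
\[
V_{i+1}-V_i=\eta_i\,G*\nu_{V_i}+R_i-R_{i+1}.
\]
Integrating over $\Tor^m$ gives $\sum_{i<n}\eta_i=\tau_n+O(1)$. Centering shows that $Z_i=\bar V_i+\bar R_i$ satisfies $Z_{i+1}=Z_i-\eta_i\nabla\Psi(\bar V_i)$. Hence
\[
\|Z_{i+1}-Z_i+\eta_i\nabla\Psi(Z_i)\|_\Hil\le b\,\eta_i\|R_i\|_\Hil\le i^{-4/3+o(1)} .
\]

Let $l=\lceil(\log n)^4\rceil$, with $n$ so large that $l<n$ and $\eta_i\le1/b$ for $i\ge l$. Define $y_l=Z_l$ and $y_{i+1}=y_i-\eta_i\nabla\Psi(y_i)$ for $i\ge l$. Each step is $1$-Lipschitz, so
\[
\|\bar V_n-y_n\|_\Hil\le\|R_n\|_\Hil+\sum_{i\ge l}b\,\eta_i\|R_i\|_\Hil=O(l^{-1/4})=O(1/\log n).
\]
By (\ref{eq:descent}), $\Psi(y_i)$ is nonincreasing. Multiplying (\ref{eq:descent}) by $2\eta_i$ and summing gives
\[
\Psi(y_n)\le\Psi(v)+\frac{\|Z_l-v\|_\Hil^2}{2\sum_{i=l}^{n-1}\eta_i}.
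\]
Here $\|Z_l\|_\Hil=O(\tau_l)=O(\log\log n)$ and $\sum_{i=l}^{n-1}\eta_i\sim(\gamma-1)\log n$. The lemma follows because $\Psi$ is Lipschitz.
\end{proof}

\subsection{Proof of (\ref{it:L1}) and (\ref{it:rate})}

Let $\varphi(t)=e^{-t}-1+t$ and $\psi(t)=\min(t^2,|t|)$. Then
\[
\psi(t)/3\le\varphi(t)\le t^2e^{|t|}/2,\qquad\psi(t+t')\le4\psi(t)+4\psi(t').
\]
Since $v-V_\star$ has mean zero for $v\in\Hil_0$,
\begin{equation}\label{eq:phi}
e^{a\Psi(v)}-1=\int\varphi\big(a(v-V_\star)\big)\,\rmd s .
\end{equation}
In particular, $\Psi(v)\le C\|v-V_\star\|_2^2$ as long as $\|v-V_\star\|_\infty$ stays bounded. Put $e_n=\bar V_n-V_\star$.

\paragraph{Proof of (\ref{it:L1}).}
The Fej\'er means of $V_\star$ belong to $\Hil_0$, are uniformly bounded, and converge to $V_\star$ in $L^2$. So $\inf_{\Hil_0}\Psi=0$, and Lemma~\ref{lem:oracle} gives $\Psi(\bar V_n)\to0$. By (\ref{eq:phi}), $\int\psi(e_n)\to0$. Finally, $\|e_n\|_1\le\int\psi(e_n)+(\int\psi(e_n))^{1/2}$.

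\paragraph{High frequencies.}
Assume from now on that $F$ has Sobolev regularity $r>m/2$. Let $\Pi_K$ be the projection onto the frequencies $|k|\le K$. By the Cauchy--Schwarz inequality, for $0\le q<r-m/2$,
\begin{equation}\label{eq:tailF}
T(K)\le CK^{-r},\qquad\|V_\star-\Pi_KV_\star\|_{C^q}\le CK^{q+m/2-r}.
\end{equation}
By (\ref{eq:Vtheta}), $|\hat V_n(k)|\le\tau_ng_k$. Moreover, $e^{-\sigma^2(\beta K_n)^2/2}=(\log n)^{-\beta^2}$. Hence, for all $\beta>1$ and $q\ge0$,
\begin{equation}\label{eq:tailV}
\|\bar V_n-\Pi_{\beta K_n}\bar V_n\|_{C^q}\le\tau_n\sum_{|k|>\beta K_n}C(1+|k|)^qg_k\le(\log n)^{1-\beta^2+o(1)} .
\end{equation}
Take $\beta=1/\lambda$. The right-hand side is then at most $\varepsilon_n$ for large $n$. Since $\|e_n\|_2\ge\|e_n-\Pi_{\beta K_n}e_n\|_2$, this proves the lower bound in (\ref{eq:sandwich}).

\paragraph{Low frequencies.}
Let $\delta_n=T(\lambda K_n)+\varepsilon_n$, so that $\delta_n=O(K_n^{-r})$. Apply Lemma~\ref{lem:oracle} with $v=\Pi_{\lambda K_n}V_\star$. We have $\|v\|_\Hil^2\le(\log n)^{\lambda^2}\|V_\star\|_2^2$. By (\ref{eq:tailF}), $v-V_\star$ is uniformly bounded, so $\Psi(v)\le CT(\lambda K_n)^2$. Therefore $\Psi(\bar V_n)\le C\delta_n^2$, and (\ref{eq:phi}) gives
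\[
\int\psi(e_n)\,\rmd s\le C\delta_n^2 .
\]

Let $p_n=\Pi_{2K_n}e_n$. By (\ref{eq:tailV}) with $\beta=2$, we have $\|e_n-p_n\|_2\le C\delta_n$. It follows that $\int\psi(p_n)\le C\delta_n^2$. Since $t^2\le\max(1,|t|)\,\psi(t)$,
\begin{equation}\label{eq:pn}
\|p_n\|_2^2\le C\max(1,\|p_n\|_\infty)\,\delta_n^2 .
\end{equation}
The function $p_n$ has $O(K_n^m)$ nonzero Fourier coefficients, so for every $q\ge0$,
\begin{equation}\label{eq:nikolskii}
\|p_n\|_{C^q}\le CK_n^{q+m/2}\|p_n\|_2 .
\end{equation}
With $q=0$, these two bounds give
\[
\|p_n\|_\infty^2\le CK_n^{m-2r}\max(1,\|p_n\|_\infty).
\]
As $r>m/2$, this forces $\|p_n\|_\infty\to0$. Then (\ref{eq:pn}) gives $\|p_n\|_2\le C\delta_n$, which proves the upper bound in (\ref{eq:sandwich}). Finally, (\ref{eq:Cq}) follows from (\ref{eq:nikolskii}) for $p_n$, and from (\ref{eq:tailF}) and (\ref{eq:tailV}) for $e_n-p_n$. \qed

\subsection{Proof of (\ref{it:clt})}

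By (\ref{it:rate}), $V_\star\in C^j$ and $|V_n-V_\star|\to0$ almost surely. In particular, $L_n\to L_{V_\star}$.

\paragraph{Marginals.}
Let $\mu_n$ be the law of $X_n$. By E\ref{E2}(c), for each fixed $l$,
\[
\|\mu_{n+l}-\mu_nP_{V_\star}^l\|_\TV\le\sum_{i=n}^{n+l-1}\PE\big[\min(2,C_0|V_i-V_\star|)\big]\underset{n\to\infty}{\longrightarrow}0 .
\]
By (\ref{eq:doeblin}), $\|\mu_nP_{V_\star}^l-\pi_{V_\star}\|_\TV\to0$ as $l\to\infty$, uniformly in $n$. Hence $\mu_n\to\pi_{V_\star}$ in total variation.

\paragraph{Law of large numbers.}
Apply Lemma~\ref{lem:decomp} with $f_i=f$. By (\ref{eq:scales}), the terms $D$ and $\rho$ contribute at most $n^{o(1)}$ to the sum over $i<n$. Almost surely, for all large $i$, the increment $M_{i+1}$ coincides with the bounded martingale increment $M_{i+1}\un\{L_i\le2L_{V_\star}\}$. So $\sum_{i<n}M_{i+1}=o(n)$. Since $\pi_i(f)\to\pi_{V_\star}(f)$, we obtain $n^{-1}\sum_{i\le n}f(X_i)\to\pi_{V_\star}(f)$.

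The functions $e^{\bar V_i}$ converge uniformly to $e^{V_\star}$. Therefore the denominator of $I_n(f)$, divided by $n$, tends to $\pi_{V_\star}(e^{V_\star\circ\xi})$. The same argument for the numerator gives $I_n(f)\to\pi(f)$.

\paragraph{Central limit theorem.}
Apply Lemma~\ref{lem:decomp} with $f_i=e^{\bar V_i\circ\xi}(f-\pi(f))$. Then $\pi_i(f_i)=0$ for every $i$, and $\|f_{i+1}-f_i\|_\infty=O(h_{i+1})$. Thus, almost surely,
\[
\Big|\sum_{i<n}f_i(X_{i+1})-\sum_{i<n}M_{i+1}\Big|\le n^{o(1)} .
\]
By Proposition~\ref{prop:poisson}, $u_i\to u$ uniformly. Multiplying $M_{i+1}$ by the $\Fil_i$-measurable indicator of $\{\|u_i\|_\infty\le\|u\|_\infty+1\}$ changes finitely many terms and makes the increments bounded. Their conditional variances are
\[
\big(P_{V_\star}(u^2)-(P_{V_\star}u)^2\big)(X_i)+o(1).
\]
By the law of large numbers just proved, their average converges almost surely to the numerator of (\ref{eq:variance}). The martingale central limit theorem \cite[Corollary~3.1]{HH} and Slutsky's lemma complete the proof. \qed

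\section{Proof of Proposition~\ref{prop:examples}}\label{app:examples}

The image of $\xi$ is open and compact, so $\xi$ is onto. By the coarea formula, $\xi$ maps a smooth positive density on $\Tor^d$ to a smooth positive density on $\Tor^m$. Thus $F$ is smooth if $U$ is smooth. Comparing $\pi$ with Lebesgue measure shows that $F$ is bounded if $U$ is bounded. This gives E\ref{E1}. Condition E\ref{E2}(a) holds because both dynamics are reversible.

\subsection{Geometry near a concave point}\label{app:geom}

Let $V=\tau\,G*\theta$ with $\tau\ge1$, and suppose that $\Delta V(\xi(x))\le-\epsilon\tau$. In the verifications of E\ref{E3}, constants may depend on $\epsilon$ but not on $\tau$, $\theta$ or $x$.

There is a unit vector $e\in\Rset^m$ with $\partial_e^2V(\xi(x))\le-\epsilon\tau/m$. Changing its sign if necessary, we may assume that $\partial_eV(\xi(x))\le0$. Since $\|V\|_{C^3}\le C\tau$, there is a constant $\varrho\in(0,1)$ such that
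\begin{equation}\label{eq:concave}
(\partial_e^2V)\circ\xi\le-\frac{\epsilon\tau}{2m}\qquad\text{on the ball }B(x,\varrho).
\end{equation}
The vector field $\zeta=D\xi^{\top}(D\xi\,D\xi^{\top})^{-1}e$ on $\Tor^d$ is bounded in $C^1$, uniformly in $e$. For every smooth $f$ on $\Tor^m$, it satisfies
\[
\zeta\cdot\nabla(f\circ\xi)=(\partial_ef)\circ\xi .
\]

\subsection{The Metropolis dynamics}

Each proposal is accepted with probability at least $e^{-\osc U-2|V|}$. A fixed number of proposals has a density bounded below on $\Tor^d\times\Tor^d$, even if only moves of length at most $r_0$ are counted. This gives E\ref{E2}(b). Since $t\mapsto\min(1,e^{-t})$ is $1$-Lipschitz, E\ref{E2}(c) holds with constant $4p$.

For E\ref{E3}, let $x_t$ be the flow of $\zeta$ started at $x$. Fix a constant $t>0$ so small that the path up to time $t$ stays in $B(x,\min(\varrho,r_0/2))$. By (\ref{eq:concave}) and the choice of sign,
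\[
V(\xi(x_t))\le V(\xi(x))-\frac{\epsilon t^2}{4m}\,\tau .
\]
The function $V\circ\xi$ is $C\tau$-Lipschitz. So there is a ball of constant radius, centered at $x_t$ and contained in $B(x,r_0)$, on which $V\circ\xi\le V(\xi(x))-c_1\tau$, with $c_1>0$ constant.

The first Metropolis step proposes a point of this ball and accepts it with probability at least some $c_2>0$. Each later step increases $V\circ\xi$ by more than $c_1\tau/(2p)$ with probability at most $e^{\osc U-c_1\tau/(2p)}$. Hence, for large $\tau$,
\[
P_VW_V(x)\ge\tfrac12\,c_2\,e^{\kappa c_1\tau/2}\,W_V(x),
\]
which proves E\ref{E3}.

\subsection{The Langevin dynamics}

Let $p_t$ be the transition density of $Y$, and let $p_t^0$ be that of $\sqrt2B$ on $\Tor^d$. By the formulas of Girsanov and It\^o,
\begin{equation}\label{eq:girsanov}
p_t(x,y)=p_t^0(x,y)\,e^{(\Phi(x)-\Phi(y))/2}\;
\PE\exp\int_0^t\Big(\tfrac12\Delta\Phi-\tfrac14|\nabla\Phi|^2\Big)(\omega_s)\,\rmd s ,
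\end{equation}
where $\omega$ is the bridge of $\sqrt2B$ from $x$ to $y$ in time $t$.

\paragraph{Proof of E\ref{E2}.}
Let $A=1+|V|$, with $j=2$. The oscillation of $\Phi$ and its first two derivatives are bounded by $CA$. At time $t=t_0/A$ we have $p_t^0\ge e^{-CA}$, and (\ref{eq:girsanov}) gives
\[
p_t\ge\exp(-CA-CtA^2)\ge e^{-C'A}.
\]
By the Markov property, the same lower bound holds for $p_{t_0}$. This is E\ref{E2}(b) with $\ell=1$. The relative entropy between the laws of the paths driven by $V$ and $V'$ is at most $t_0\|\nabla((V-V')\circ\xi)\|_\infty^2/4$. Pinsker's inequality gives E\ref{E2}(c).

\paragraph{Proof of E\ref{E3}.}
Let $V$ and $x$ be as in Appendix~\ref{app:geom}, with $\tau$ large. Write $p_t=p_t(x,\cdot)$, which is smooth and positive for $t>0$. Define
\[
H(t)=\int(\log p_t+\Phi)\,p_t,\qquad z_t=\nabla(\log p_t+\Phi),\qquad J(t)=\int|z_t|^2p_t .
\]
The Fokker--Planck equation reads $\partial_tp_t=\dive(p_tz_t)$, so $H'=-J$.

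Set $t_1=\tau^{-2}$. We have $p_{t_1}^0(x,y)\le C\tau^d\exp(-\tau^2\dist(x,y)^2/8)$. The first two derivatives of $\Phi$ are bounded by $C\tau$. Hence (\ref{eq:girsanov}) gives
\[
p_{t_1}(y)\,e^{\Phi(y)-\Phi(x)}\le C\tau^d\exp\big(C\tau\dist(x,y)-\tau^2\dist(x,y)^2/8\big)\le C\tau^d .
\]
So $H(t_1)\le\Phi(x)+C\log\tau$. Since $\int p_{t_0}\log p_{t_0}\ge0$,
\begin{equation}\label{eq:dissip}
\PE_x[\Phi(Y_{t_0})]\le H(t_0)\le\Phi(x)+C\log\tau-\int_{t_1}^{t_0}J(t)\,\rmd t .
\end{equation}

We now bound the last integral from below. Let $\chi:\Tor^d\to[0,1]$ be smooth, equal to one on $B(x,\varrho/2)$ and supported in $B(x,\varrho)$, with $|\nabla\chi|\le C$. Put $N(t)=\int\chi^2p_t$. The displacement of $Y$ up to time $t_1$ is $O(1/\tau)$ in $L^2$, so $N(t_1)\ge3/4$. Moreover,
\begin{equation}\label{eq:Nprime}
|N'(t)|=\Big|\int\nabla(\chi^2)\cdot z_t\;p_t\Big|\le C\sqrt{J(t)} .
\end{equation}

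Let $v=(\partial_eV)\circ\xi$, and consider the vector field $Q=\chi^2v\,\zeta$. By (\ref{eq:concave}),
\begin{align*}
Q\cdot\nabla\Phi-\dive Q
&=\chi^2v^2-\chi^2\,(\partial_e^2V)\circ\xi+\chi v\,\big(\chi\,\zeta\cdot\nabla U-\chi\dive\zeta-2\,\zeta\cdot\nabla\chi\big)\\
&\ge\tfrac12\chi^2v^2+c\tau\chi^2-C .
\end{align*}
On the other hand, by integration by parts and Young's inequality,
\[
\int(Q\cdot\nabla\Phi-\dive Q)\,p_t=\int Q\cdot z_t\;p_t\le\frac12\int\chi^2v^2p_t+CJ(t).
\]
Combining the two bounds gives
\begin{equation}\label{eq:Jlower}
J(t)\ge c\tau N(t)-C .
\end{equation}

Consider the interval $\mathcal{I}=[t_1,t_1+\tau^{-1/2}]$, which lies in $[t_1,t_0]$ for large $\tau$. If $N\ge1/2$ on $\mathcal{I}$, then (\ref{eq:Jlower}) gives $\int_{\mathcal{I}}J\ge c\sqrt\tau$. Otherwise $N$ decreases by at least $1/4$ within $\mathcal{I}$, and (\ref{eq:Nprime}) gives
\[
\frac14\le C\tau^{-1/4}\Big(\int_{\mathcal{I}}J\Big)^{1/2}.
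\]
So $\int_{\mathcal{I}}J\ge c\sqrt\tau$ in both cases. Since $U$ is bounded, (\ref{eq:dissip}) yields
\[
\PE_x[V(\xi(Y_{t_0}))]\le V(\xi(x))-c\sqrt\tau
\]
for large $\tau$. By Jensen's inequality, $P_VW_V(x)\ge e^{c\kappa\sqrt\tau}W_V(x)$, which proves E\ref{E3}. \qed

\end{document}
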